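\documentclass[10pt,a4paper,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbf P}
\newcommand{\VV}{\mathbb V}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\IGr}{IGr}
\DeclareMathOperator{\BGr}{I_2Gr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\HHH}{H}

\title{Bisymplectic Grassmannians and conformal blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

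\begin{document}
\maketitle

\begin{abstract}
We prove a Borel--Weil theorem for the Fano variety $\BGr(k,2n)$ of $k$-planes isotropic for a pencil of skew-symmetric forms, for all $k<n$. The multiplicity spaces of $\SL(2)^n$ in $\HHH^0(\cO(l))$ are level $l$ conformal blocks of $\mathfrak{sp}(2n-2k)$ on the line which parametrizes the pencil. Pencils with multiple eigenvalues give the whole Cox ring of the stack of parabolic symplectic bundles on $\PP^1$, so that the moduli spaces of such bundles are quotients of bisymplectic Grassmannians times flag varieties. We also prove a global Torelli theorem, which answers a question of Benedetti, compute the automorphism groups, and classify the quasi-homogeneous cases.
\end{abstract}

\section{Introduction}

The projective geometry of a classical Grassmannian is controlled by the Borel--Weil theorem: each graded piece of its coordinate ring is an irreducible representation. Homogeneity is lost when subspaces are required to be isotropic for two symplectic forms. The resulting bisymplectic Grassmannians $\BGr(k,2n)$ still carry an action of $\SL(2)^n$, but they have moduli and their spaces of sections are far from irreducible. One would like to know what takes the place of representation theory for them.

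Kuznetsov found that $\BGr(n,2n)\cong(\PP^1)^n$ \cite{Kuz15}. For $1<k<n$, Benedetti showed that $\BGr(k,2n)$ is a Fano variety of Picard number one with $n-3$ moduli and finitely many torus fixed points, and he computed its equivariant cohomology when $k=2$ \cite{Ben}. He left open whether the variety determines the pencil, even generically \cite[\S 2.1]{Ben}. The analogous varieties in spaces of odd dimension have recently been studied in \cite{Kuz26,FK}.

Our main result is that these varieties are governed by an affine Lie algebra (Theorem \ref{BW}). Put $m=n-k$. Let $z_1,\dots,z_n\in\PP^1$ be the degenerate members of the pencil, and let $K_1,\dots,K_n$ be their kernels. Then
\[
\HHH^0(\BGr(k,2n),\cO(l))\cong\bigoplus_{0\le b_i\le l}\VV_l(b_1\varpi_1,\dots,b_n\varpi_1;l\varpi_m)\otimes\bigotimes_{i=1}^nS^{l-b_i}K_i ,
\]
where $\VV_l$ is the space of level $l$ conformal blocks of $\mathfrak{sp}(2m)$ on $(\PP^1;z_1,\dots,z_n,\infty)$. The isomorphism is explicit, holds for every smooth member of the family, and respects products of highest weight vectors. It gives a Verlinde formula for the character (Theorem \ref{Verlinde}) and a flat connection on the spaces of sections as the pencil varies.

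The theorem also holds for pencils with multiple eigenvalues, and in this form it accounts for all symplectic conformal blocks of genus zero. The Cox ring of the stack of parabolic $\Sp(2m)$-bundles on $\PP^1$, with any number of marked points, is a ring of invariants of one bisymplectic Grassmannian (Theorem \ref{Cox}). Likewise, the multiplicative eigenvalue polytope of the compact symplectic group is the moment polytope of such a variety (Corollary \ref{Horn}).

Secondly, we settle the moduli question. For $1<k<n$, every isomorphism between smooth bisymplectic Grassmannians is linear, and they are classified by $n$ unordered points on a line (Theorem \ref{Torelli}). As an application we list the quasi-homogeneous ones (Proposition \ref{quasi}). The variety $\BGr(2,6)$ of \cite{Ben} turns out to be the first of an infinite series, whose other members have moduli.

There are two close precedents. For pencils of \emph{quadrics}, varieties of isotropic subspaces were related to moduli of bundles by Desale and Ramanan \cite{DR,Ram}; see also \cite{Bho,Cas,BHL,Hit}. For $\mathfrak{sl}(2)$, the link between parabolic bundles, the Verlinde formula and Nagata's action of $\CC^2$ is due to Mukai, Castravet--Tevelev and Sturmfels--Xu \cite{Muk,CT,SX}. Our proof rests on a matrix version of Nagata's action. We show that, up to codimension two, a bisymplectic Grassmannian is the quotient of an explicit affine variety by this action. The equation of that affine variety is of the type familiar from spin Calogero--Moser systems \cite{GH}.

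Section \ref{secquot} contains the quotient construction. In Section \ref{secBW} we recall what is needed about conformal blocks and prove the Borel--Weil theorem and its consequences. Section \ref{secmod}, which does not use the results of the other two, deals with isomorphisms and open orbits.

\section{Bisymplectic Grassmannians}\label{secquot}

We work over $\CC$. Let $V=\CC^n\oplus\CC^n$, with elements $(x,y)$. Let $\Lambda$ be a diagonal $n\times n$ matrix with distinct eigenvalues $z_1,\dots,z_N$ of multiplicities $p_1,\dots,p_N$. We denote by $\Omega$ the pencil spanned by
\[
\omega_1((x,y),(x',y'))=x^ty'-y^tx',\qquad \omega_2((x,y),(x',y'))=x^t\Lambda y'-y^t\Lambda x'.
\]
Then $V=\bigoplus K_j$, where $K_j=\ker(\omega_2-z_j\omega_1)$ has dimension $2p_j$.

\begin{definition}
The bisymplectic Grassmannian $X=\BGr(k,2n)$ is the zero scheme in $\Gr(k,V)$ of the section $(\omega_1,\omega_2)$ of $(\wedge^2\cU^*)^{\oplus2}$, where $\cU$ is the tautological bundle. We write $R(X)=\bigoplus_{l\ge0}\HHH^0(X,\cO(l))$.
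\end{definition}

Throughout the paper we assume that
\[
k\ge1,\qquad m:=n-k\ge1,\qquad p_j\le m\ \text{ for all }j.
\]
We call the pencil \emph{simple} if all $p_j=1$. For $k\ge2$, every pencil of skew forms whose zero scheme is smooth of the expected dimension is isomorphic to a simple one \cite[Proposition 2.5, Remark 2.6]{Ben}.

The group $G=\prod\Sp(K_j)$ acts on $X$. It contains the following subgroups:
\begin{itemize}
\item $\mathbf L=\prod\GL(p_j)$, acting by $(x,y)\mapsto(hx,h^{-t}y)$, and its diagonal torus $T$;
\item the additive group $\mathbf D$ of block diagonal symmetric matrices, acting by $(x,y)\mapsto(x,y+Dx)$.
\end{itemize}
The product $\mathbf{LD}$ is the parabolic subgroup which stabilizes $L=\{x=0\}$. Put
\[
X^\circ=\{U\in X: U\cap L=0\}.
\]

\subsection{A quotient construction}

Let $Y$ be the scheme of triples $(A,B,S)$, where $A,B$ are $m\times n$ matrices and $S$ is a symmetric $n\times n$ matrix, such that
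\begin{equation}\label{CM}
\Lambda S-S\Lambda=B^tA-A^tB.
\end{equation}
Let $Y^\circ$ be the open subset where $A$ has rank $m$. Consider the transformations
\begin{equation}\label{action}
\begin{aligned}
(A,B,S)&\mapsto(gA,\ g^{-t}B,\ S),\\
(A,B,S)&\mapsto(A,\ B+b_0A+b_1A\Lambda,\ S+A^tb_1A),
\end{aligned}
\end{equation}
where $g\in\GL(m)$ and $b_0,b_1$ are symmetric $m\times m$ matrices. They preserve \eqref{CM} and define an action of the group $H=\GL(m)\ltimes(S^2\CC^{m*})^{\oplus2}$. We denote by $\chi$ the character $\det g$ of $H$.

\begin{lemma}\label{torsor}
The map $\rho(A,B,S)=\{(x,Sx):Ax=0\}$ is a Zariski locally trivial $H$-torsor $Y^\circ\to X^\circ$.
\end{lemma}

\begin{proof}
We argue with points over an arbitrary ring, locally in the Zariski topology. A $k$-plane transverse to $L$ is the graph of a map $u:P\to\CC^n$, where $P\subset\CC^n$ has rank $k$. A surjection $A$ with kernel $P$ exists and is unique up to $\GL(m)$. Fix one, and write bilinear forms on $\CC^n$ in a basis where $A=(0\ \ 1)$.

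The graph is $\omega_1$-isotropic if and only if $x^tu(x')$ is symmetric on $P$. This means that $u$ is the restriction of a symmetric matrix $S$. Only the lower right block of $S$ is undetermined, so $S$ is unique up to adding $A^tb_1A$.

The graph is then $\omega_2$-isotropic if and only if the skew form $\Lambda S-S\Lambda$ vanishes on $P\times P$. For $B=(B'\ \ B'')$ we have
\[
B^tA-A^tB=\begin{pmatrix}0&B'^t\\-B'&B''^t-B''\end{pmatrix}.
\]
Hence this condition is equivalent to the solvability of \eqref{CM} in $B$, and the solution is unique up to adding $b_0A$. Thus $\rho$ has local sections, and $H$ acts simply transitively on its fibres.
\end{proof}

Let $E=\CC^m\oplus\CC^m$ with its standard symplectic form. The blocks $A_j,B_j$ of $A,B$ which correspond to $z_j$ form a linear map $(A_j,B_j):\CC^{p_j}\to E$. In terms of blocks, \eqref{CM} reads
\[
(z_i-z_j)S_{ij}=B_i^tA_j-A_i^tB_j .
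\]
For $i\ne j$ this determines $S_{ij}$. For $i=j$ it defines the scheme $Z_j$ of maps $\CC^{p_j}\to E$ with isotropic image. Therefore
\begin{equation}\label{product}
Y\cong Z\times\mathbf D,\qquad Z=Z_1\times\dots\times Z_N.
\end{equation}
For a simple pencil, $Y=E^n\times\CC^n$ is an affine space.

For a partition $\mu$ and a symplectic space $F$, let $S_{\langle\mu\rangle}F$ be the irreducible $\Sp(F)$-module of highest weight $\mu$. The first part of the next lemma is classical.

\begin{lemma}\label{Z}
The scheme $Z_j$ is a normal variety, and
\[
\CC[Z_j]=\bigoplus_{\mu}S_{\langle\mu\rangle}E^*\otimes S_\mu\CC^{p_j},
\]
where $\mu$ runs over partitions with at most $p_j$ parts. The maps with image in a given hyperplane of $E$ form a subset of codimension at least $p_j$.
\end{lemma}

\begin{proof}
Write $p=p_j$. The maps of rank $r$ form an orbit of $\Sp(E)\times\GL(p)$, of dimension $d_r=r(2m-r)-\binom r2+rp$. For $r\le p\le m$ we have
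\[
d_r-d_{r-1}=2m+p-3r+2\ge2 .
\]
As $d_p=2mp-\binom p2$, the scheme $Z_j$ is a complete intersection. Its equations have independent differentials along the orbit of injective maps, whose complement has codimension at least two. So $Z_j$ is normal and irreducible, and it has the same functions as this orbit. The orbit is the frame bundle of the tautological bundle on $\IGr(p,E)$, and the decomposition follows from the usual Borel--Weil theorem.

The hyperplanes which contain a given $r$-plane have codimension $r$ in $\PP(E^*)$, and $\Sp(E)$ is transitive on $\PP(E^*)$. So a fixed hyperplane imposes $r$ conditions on the orbit of rank $r$. The total codimension is at least $r+2(p-r)\ge p$.
\end{proof}

\subsection{The coordinate ring}

\begin{lemma}\label{codim}
The scheme $X$ is a normal variety of the expected dimension $k(2m+1)$, and it is smooth if the pencil is simple. The subsets $X\setminus X^\circ\subset X$ and $Y\setminus Y^\circ\subset Y$ have codimension at least two.
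\end{lemma}

\begin{proof}
A $T$-fixed point of $X$ is an isotropic coordinate subspace. Some element of $\SL(2)^n\subset G$ moves it inside $L'=\{y=0\}$, hence into $X^\circ$. The closed $G$-stable set $X\setminus GX^\circ$ thus has no $T$-fixed point, so it is empty. By Lemmas \ref{torsor} and \ref{Z}, $X^\circ$ is a normal variety, smooth in the simple case, of dimension
\[
\dim Y-\dim H=n(2m+1)-m(2m+1).
\]
Since $G$ is connected, the same holds for $X$.

The matrix $A$ has rank less than $m$ when $\xi^tA=0$ for some $[\xi]\in\PP^{m-1}$. For fixed $\xi$, this condition has codimension at least $\sum p_j=n$ by Lemma \ref{Z}. So $Y\setminus Y^\circ$ has codimension at least $n-(m-1)=k+1$.

As $L$ and $L'$ are conjugate under $G$, it remains to bound $\Sigma=\{U\in X:U\cap L'\ne0\}$. The points of $\rho^{-1}(\Sigma)$ satisfy $Ax=0$ and $Sx=0$ for some $x\ne0$. Fix $x$, let $J$ be the set of its nonzero blocks, and put $p_J=\sum_{j\in J}p_j$. The equation $Ax=0$ defines a proper closed subset of $Z$. For $j\in J$, the equation $(Sx)_j=0$ imposes $p_j$ independent affine conditions on the free block $S_{jj}$. This gives codimension at least $p_J+1$, while the points $[x]$ with given $J$ form a family of dimension $p_J-1$. Hence $\Sigma\cap X^\circ$ has codimension at least two.

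Finally, let $U\in X$. For general $g\in G$ we have $gL\cap U=gL\cap L'=0$. Then $gL=hL$ for an element $h\in G$ of the form $(x,y)\mapsto(x+Dy,y)$, and $U\in hX^\circ$. Such elements preserve $\Sigma$, so the bound holds on all of $X$.
\end{proof}

Let $\CC[Y]_l$ be the space of functions $f$ on $Y$ with $f\circ h=\chi(h)^lf$ for all $h\in H$. We let $\mathbf D$ act on $Y$ by $S\mapsto S+D$, and $\mathbf L$ by
\[
(A,B,S)\mapsto(Ah^{-1},Bh^{-1},h^{-t}Sh^{-1}).
\]
This action commutes with $H$, and $\rho$ is equivariant.

\begin{proposition}\label{ring}
Pull-back by $\rho$ gives an $\mathbf{LD}$-equivariant isomorphism of graded algebras
\[
R(X)\cong\bigoplus_{l\ge0}\CC[Y]_l\otimes(\det\CC^n)^{-l}.
\]
\end{proposition}

\begin{proof}
On $Y^\circ$ there is an exact sequence $0\to\rho^*\cU\to\cO^n\xrightarrow{A}\cO^m\to0$. It identifies $\rho^*\cO(1)$ equivariantly with the trivial bundle with fibre $\det\CC^m\otimes(\det\CC^n)^{-1}$. By Lemma \ref{torsor}, the sections of $\cO(l)$ on $X^\circ$ are the functions on $Y^\circ$ which transform by $\chi^l$. By normality and Lemma \ref{codim}, such sections extend to $X$ and such functions extend to $Y$.
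\end{proof}

\section{A Borel--Weil theorem}\label{secBW}

\subsection{Conformal blocks on the line}

Let $\mathfrak u\subset\mathfrak{sp}(E)$ be the abelian subalgebra of maps $(a,a')\mapsto(0,ba)$ with $b$ symmetric. It is an irreducible $\GL(m)$-module, and $Q=\GL(m)\ltimes\exp\mathfrak u$ is the stabilizer of the Lagrangian $E^+=0\oplus\CC^m$. We fix a Borel subgroup inside $Q$. The highest root vector $e_\theta\in\mathfrak u$ is a matrix $b$ of rank one. The fundamental weights are $\varpi_i=(1^i)$, and $\varpi_m$ is the character $\det E^+$ of $Q$.

For partitions $\vec\mu=(\mu^1,\dots,\mu^N)$ with at most $m$ parts, put
\[
E_{\vec\mu}=\bigotimes_jS_{\langle\mu^j\rangle}E^*.
\]
The current algebra $\mathfrak{sp}(E)[z]$ acts on the $j$-th factor by evaluation at $z_j$. The Cartan product makes $\bigoplus E_{\vec\mu}$ an algebra, namely the Cox ring of a product of flag varieties.

Suppose that all the $\mu^j$, and a further partition $\nu$, have first part at most $l$. We write $\VV_l(\vec\mu;\nu)$ for the space of level $l$ conformal blocks on $\PP^1$, with weight $\mu^j$ at $z_j$ and $\nu$ at $\infty$ \cite{TUY}. We use its standard description \cite{FSV,Bea}:
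\begin{equation}\label{FSV}
\VV_l(\vec\mu;\nu)=\left\{f\in E_{\vec\mu}\ :\
\begin{array}{l}f\text{ is a highest weight vector of weight }\nu,\\ (e_\theta z)^{l-\nu_1+1}f=0\end{array}\right\}.
\end{equation}
Indeed, by propagation of vacua, a conformal block is an $\mathfrak{sp}(E)[z]$-linear map from the integrable module of weight $\nu$ and level $l$ to $E_{\vec\mu}$. The conditions in \eqref{FSV} are those imposed on the image of its highest weight vector. When $\nu=0$ the point $\infty$ can be forgotten, and we write $\VV_l(\vec\mu)$.

\subsection{Sections are conformal blocks}

For a partition $\mu^j$ with at most $p_j$ parts, each at most $l$, we denote its complement in this rectangle by
\[
l-\mu^j=(l-\mu^j_{p_j},\dots,l-\mu^j_1).
\]
Let $G^+=\prod G_j^+\subset\mathbf{LD}$ be a maximal unipotent subgroup of $G$.

\begin{theorem}[Borel--Weil]\label{BW}
For every $l\ge0$ there is an isomorphism of $G$-modules
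\[
\HHH^0(X,\cO(l))\cong\bigoplus_{\vec\mu}\VV_l(\vec\mu;l\varpi_m)\otimes\bigotimes_{j=1}^NS_{\langle l-\mu^j\rangle}K_j ,
\]
where $\mu^j$ runs over partitions with at most $p_j$ parts, each at most $l$. Moreover, $\rho^*$ induces an isomorphism of algebras
\[
R(X)^{G^+}\cong\bigoplus_{l,\vec\mu}\VV_l(\vec\mu;l\varpi_m),
\]
where the right hand side carries the Cartan product.
\end{theorem}

\begin{proof}
We compute the $\mathbf D$-invariants in Proposition \ref{ring}. By \eqref{product} and Lemma \ref{Z},
\[
\CC[Y]^{\mathbf D}=\CC[Z]=\bigoplus_{\vec\mu}E_{\vec\mu}\otimes\bigotimes_jS_{\mu^j}\CC^{p_j}.
\]
By \eqref{action}, the element $(b_0,b_1)\in H$ sends $B_j$ to $B_j+(b_0+z_jb_1)A_j$. So the Lie algebra of $H$ acts on $E_{\vec\mu}$ as the subalgebra
\[
\mathfrak{gl}(m)\oplus\mathfrak u\oplus\mathfrak uz\subset\mathfrak{sp}(E)[z].
\]
Let $M_l(\vec\mu)$ be the space of $f\in E_{\vec\mu}$ with $f\circ h=\chi(h)^lf$ for all $h\in H$. Since $S_\mu\CC^p\otimes\det^{-l}=S_{l-\mu}(\CC^p)^*$, we obtain
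\begin{equation}\label{Dinv}
\HHH^0(X,\cO(l))^{\mathbf D}=\bigoplus_{\vec\mu}M_l(\vec\mu)\otimes\bigotimes_jS_{l-\mu^j}(\CC^{p_j})^*.
\end{equation}
Now $K_j^{\mathbf D}=(\CC^{p_j})^*$, and more generally $(S_{\langle\nu\rangle}K_j)^{\mathbf D}=S_\nu(\CC^{p_j})^*$ for every partition $\nu$. As $\HHH^0(X,\cO(l))$ is a finite dimensional $G$-module, \eqref{Dinv} shows two things. First, $M_l(\vec\mu)=0$ unless $\mu^j_1\le l$ for all $j$. Second, when this holds, $M_l(\vec\mu)$ is the multiplicity space of $\bigotimes S_{\langle l-\mu^j\rangle}K_j$.

It remains to identify $M_l(\vec\mu)$. An element $g\in\GL(m)$ acts on functions by $f\mapsto f\circ g^{-1}$, and on $E^+$ by $g^{-t}$. So $f\in M_l(\vec\mu)$ if and only if $Q$ acts on $f$ by the character $(\det E^+)^l$ and $(\mathfrak uz)f=0$. The first condition says exactly that $f$ is a highest weight vector of weight $l\varpi_m$. When it holds, the annihilator of $f$ in $\mathfrak uz$ is a $\GL(m)$-submodule of an irreducible module. The second condition is then equivalent to $(e_\theta z)f=0$. This is \eqref{FSV} for $\nu=l\varpi_m$, because $l-\nu_1+1=1$.

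The last assertion follows from \eqref{Dinv} by taking highest weight vectors for $\mathbf L$, since these multiply in $\CC[Z]$ by the Cartan product.
\end{proof}

\begin{remark}
Let $z$ vary in the configuration space of $n$ distinct points of $\CC$. By Kodaira vanishing, the spaces $\HHH^0(X,\cO(l))$ form a vector bundle. The map $\rho$ depends regularly on $z$, so Theorem \ref{BW} is an isomorphism of vector bundles. The Knizhnik--Zamolodchikov connection on conformal blocks therefore gives this bundle a flat connection which commutes with $G$. It is unitary by \cite{Bel}.
\end{remark}

\subsection{A Verlinde formula}

For a simple pencil, the sum over $\vec\mu$ can be carried out. Let $t_i^{\pm1}$ be the eigenvalues of $t\in T$ on $K_i$.

\begin{theorem}\label{Verlinde}
Assume that the pencil is simple, and put $\kappa=l+m+1$. The trace of $t$ on $\HHH^0(X,\cO(l))$ is
\[
\Big(\frac2\kappa\Big)^m\prod_{i=1}^n\frac{t_i^\kappa-t_i^{-\kappa}}{t_i-t_i^{-1}}\ \sum_{0<a_1<\dots<a_m<\kappa}\frac{(-1)^{\sum_s(a_s-s)}\det(\sin r\theta_s)_{1\le r,s\le m}^2}{\prod_{i=1}^n\prod_{s=1}^m(t_i+t_i^{-1}-2\cos\theta_s)},
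\]
where the $a_s$ are integers and $\theta_s=\pi a_s/\kappa$.
\end{theorem}

\begin{proof}
Let $\tau_a\in\Sp(E)$ have eigenvalues $e^{\pm\sqrt{-1}\theta_s}$. The genus zero Verlinde formula for $\mathfrak{sp}(2m)$ \cite{Bea} states that
\[
\dim\VV_l(\vec\mu;\nu)=\Big(\frac2\kappa\Big)^m\sum_a\det(\sin r\theta_s)^2\ \operatorname{tr}\big(\tau_a\,|\,E_{\vec\mu}\otimes S_{\langle\nu\rangle}E\big).
\]
We have $\sin((l+r)\theta_s)=(-1)^{a_s-1}\sin((m+1-r)\theta_s)$. By the Weyl character formula, the trace of $\tau_a$ on $S_{\langle l\varpi_m\rangle}E$ is therefore $(-1)^{\sum(a_s-s)}$.

By Theorem \ref{BW}, the point $z_i$ contributes the trace of $(t_i,\tau_a)$ on
\[
\bigoplus_bS^{l-b}K_i\otimes S^bE=S^l(K_i\oplus E).
\]
This is the coefficient of $q^l$ in $\prod_w(1-qw)^{-1}(1-q/w)^{-1}$, where $w$ runs over $t_i$ and the $m$ numbers $e^{\sqrt{-1}\theta_s}$. Partial fractions in $q+q^{-1}$ show that it equals
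\[
\sum_w\frac{w^\kappa-w^{-\kappa}}{w-w^{-1}}\prod_{w'\ne w}\frac1{w+w^{-1}-w'-w'^{-1}}.
\]
Only the term $w=t_i$ survives, since $w^\kappa=\pm1$ for the others.
\end{proof}

\begin{example}
For $m=0$ the formula reduces to its first product, in agreement with $\BGr(n,2n)\cong(\PP^1)^n$. For $m=1$ it gives
\[
h^0(\BGr(n-1,2n),\cO(l))=2\kappa^{n-1}\sum_{a=1}^{\kappa-1}(-1)^{a-1}\frac{\sin^2(\pi a/\kappa)}{(2\sin(\pi a/2\kappa))^{2n}}.
\]
For $n=3$ and $l=1,2$ we find $13$ and $76$, the correct values for a codimension two linear section of $\Gr(2,6)$. Letting $l$ tend to infinity, we get
\[
\deg\BGr(n-1,2n)=2\,(3n-3)!\sum_{a\ge1}(-1)^{a-1}(\pi a)^{2-2n},
\]
which is $14$ for $n=3$ and $744$ for $n=4$.
\end{example}

\subsection{Parabolic symplectic bundles}

The weight $l\varpi_m$ at infinity can be removed at the cost of one eigenvalue. Let $\mathcal M$ be the stack of $\Sp(2m)$-bundles on $\PP^1$ with complete isotropic flags at $z_1,\dots,z_r$. Its Cox ring is $\bigoplus_{l,\vec\mu}\VV_l(\vec\mu)$ with the Cartan product \cite{LS,Man}.

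\begin{theorem}\label{Cox}
Let $N=r+1$ and $p_1=\dots=p_N=m$, so that $X=\BGr(rm,2(r+1)m)$. Then
\[
\operatorname{Cox}(\mathcal M)\cong R(X)^{G_1^+\times\dots\times G_r^+\times\Sp(K_N)}.
\]
\end{theorem}

\begin{proof}
After replacing $\omega_2$ by $\omega_2-z_N\omega_1$, we may assume that $z_N=0$. By Theorem \ref{BW}, the right hand side is the sum of the spaces $M_l(\mu^1,\dots,\mu^r,l\varpi_m)$.

The last tensor factor is $\HHH^0(\IGr(m,E),\cO(l))$. Its elements are the functions $\det(A_N)^lF(b)$, where $b=B_NA_N^{-1}$ and $F$ is a polynomial on symmetric matrices with a pole of order at most $l$ along the Schubert divisor $\det A_N=0$. For $\xi\ne0$, the curve $s\mapsto b+s\xi\xi^t$ is a line of $\IGr(m,E)$, which meets this divisor transversally at $s=\infty$. The intersection points so obtained are the Lagrangians which meet $E^+$ in dimension one, and they are dense in the divisor. So the condition on $F$ is
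\begin{equation}\label{pole}
\deg_sF(b+s\xi\xi^t)\le l\quad\text{for all }b,\xi.
\end{equation}

Now let $f=\det(A_N)^lF$, where $F$ also depends on $(A_j,B_j)$ for $j\le r$. Invariance under $b_0$ means that
\[
F=\phi\big((A_j,\ z_j^{-1}(B_j-bA_j))_{j\le r}\big)
\]
for a unique $\phi\in E_{(\mu^1,\dots,\mu^r)}$. Here we use that rescaling $B_j$ is a symplectic similitude of $E$, so it preserves each summand of $\CC[Z_j]$. Since $z_N=0$, the element $b_1$ fixes $b$. The remaining conditions for $f\circ h=\chi(h)^lf$ thus say that $\phi$ is $Q$-invariant, or equivalently $\Sp(E)$-invariant.

Up to the rescaling, $F=\exp(b\,z^{-1})\phi$. Hence \eqref{pole} says that $(\xi\xi^tz^{-1})^{l+1}\phi=0$ for all $\xi$. By $\GL(m)$-invariance, this is equivalent to $(e_\theta z^{-1})^{l+1}\phi=0$. We recognize \eqref{FSV} for $\nu=0$, in the coordinate $1/z$. So $f\mapsto\phi$ is an isomorphism onto $\VV_l(\mu^1,\dots,\mu^r)$. It is multiplicative, being the restriction to $(A_N,B_N)=(1,0)$ followed by the rescaling.
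\end{proof}

When all $\mu^j_1<l$, the moduli space of semistable parabolic bundles of weights $\vec\mu/l$ is $\operatorname{Proj}\bigoplus_d\VV_{dl}(d\vec\mu)$; see \cite{Kum}. Highest weight vectors correspond to invariant sections on a product with a flag variety, so we obtain:

\begin{corollary}
With $X$ as in Theorem \ref{Cox}, each of these moduli spaces is the GIT quotient by $G$ of $X\times F_1\times\dots\times F_r$. Here $X$ is polarized by $\cO(l)$, and $F_j$ is the closed orbit in $\PP(S_{\langle l-\mu^j\rangle}K_j)$.
\end{corollary}

Let us return to arbitrary multiplicities $p_j\le m$. The rational points of the moment polytope of $X$ are the $\vec\nu/l$ such that $\bigotimes S_{\langle\nu^j\rangle}K_j$ occurs in $\HHH^0(X,\cO(l))$.

\begin{corollary}\label{Horn}
Let $1\ge\alpha^j_1\ge\dots\ge\alpha^j_{p_j}\ge0$ be rational numbers. Then $(\alpha^j)_j$ lies in the moment polytope of $X$ if and only if there are $g_1,\dots,g_N$ in the compact form of $\Sp(2m)$ with $g_1\cdots g_N=-1$, where $g_j$ has the eigenvalues $-e^{\pm\sqrt{-1}\pi\alpha^j_s}$ and its other eigenvalues are $1$.
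\end{corollary}

\begin{proof}
To a weight $\mu$ of level $l$, attach the conjugacy class with eigenvalues $e^{\pm\sqrt{-1}\pi\mu_s/l}$. A tuple of such classes contains elements with product $1$ if and only if the conformal blocks are nonzero for some common positive multiple of the weights and the level; see \cite{BK}. The class attached to $l\varpi_m$ is $\{-1\}$, so Theorem \ref{BW} gives the result.
\end{proof}

\section{Moduli and automorphisms}\label{secmod}

From now on all pencils are simple and $2\le k\le n-1$. Thus $G=\SL(2)^n$, and $K_X=\cO(-2m-2)$ by adjunction.

\subsection{Equivariant isomorphisms}

Let $v_{\pm i}$ be the standard basis of $K_i$, with dual coordinates $x_{\pm i}$ and $T$-weights $\epsilon_{\pm i}=\pm\epsilon_i$. Put $q_i=x_i\wedge x_{-i}$, so that $\omega_1=\sum q_i$ and $\omega_2=\sum z_iq_i$. Following \cite{Ben}, a $k$-subset $I\subset\{\pm1,\dots,\pm n\}$ is \emph{admissible} if $I\cap(-I)=\emptyset$. The fixed points of $T$ are the coordinate subspaces $U_I$ with $I$ admissible. Let $P_I$ be the corresponding Pl\"ucker coordinate, and $X_I=\{P_I\ne0\}\subset X$.

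Up to renumbering and the action of $G$, we may take $I=\{1,\dots,k\}$. A point of $X_I$ has a unique basis $u_i=v_i+\sum_{r\notin I}u_{ir}v_r$, for $i\in I$. The isotropy equations are equivalent to
\begin{equation}\label{chart}
u_{i,-h}=\sum_{j>k}\frac{z_j-z_i}{z_h-z_i}\,(u_{ij}u_{h,-j}-u_{i,-j}u_{hj})\qquad(i\ne h\text{ in }I).
\end{equation}
So $X_I$ is an affine space, with coordinates $u_{i,-i}$ and $u_{ij}$ for $|j|>k$. None of the functions $u_{ir}$ is identically zero. The tangent weights at $U_I$ are $-2\epsilon_i$ and $\epsilon_j-\epsilon_i$, as in \cite{Ben}, and they determine $I$. The cocharacter which takes the value $1$ on $\epsilon_1,\dots,\epsilon_k$ and $0$ on $\epsilon_{k+1},\dots,\epsilon_n$ grades $\CC[X_I]$ by
\begin{equation}\label{grading}
\deg u_{i,-i}=2,\qquad\deg u_{ij}=1 .
\end{equation}
In particular, $X_I$ is the set of points whose $T$-orbit closure contains $U_I$.

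\begin{lemma}\label{pencil}
The skew forms which vanish on all $U\in X$ are those of $\Omega$. An element of $\GL(V)$ which fixes every point of $X$ is scalar.
\end{lemma}

\begin{proof}
The space of such forms is $T$-stable. It contains no $x_r\wedge x_s$ with $s\ne\pm r$, since $\{r,s\}$ lies in an admissible set. So its elements have the form $\sum a_jq_j$. Subtracting an element of $\Omega$, we may assume that $a_1=a_2=0$. Evaluation on $(u_1,u_2)$ gives $a_j=0$ for $j>k$. Since $k<n$, any index $j\ge3$ can be placed outside $I$ by renumbering, so all $a_j$ vanish.

A matrix which fixes all the $U_I$ is diagonal. If it also fixes the nonzero functions $u_{ir}$, it is scalar.
\end{proof}

\begin{lemma}\label{diagonal}
Let $X$ and $X'$ be defined by diagonal matrices $\Lambda$ and $\Lambda'$. Every $T$-equivariant isomorphism $f:X\to X'$ is induced by a diagonal element of $\GL(V)$.
\end{lemma}

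\begin{proof}
The tangent weights show that $f(U_J)=U_J$, and hence $f(X_J)=X'_J$, for every admissible $J$. The Picard group of a Fano manifold is torsion free, so $f^*\cO(1)\cong\cO(1)$. The function $f^*P_J/P_J$ is invertible on the affine space $X_J$, so it is constant. Thus $f^*$ multiplies each admissible Pl\"ucker coordinate by a nonzero scalar.

Take $I=\{1,\dots,k\}$. The coordinates of $X_I$ are ratios of admissible Pl\"ucker coordinates. Therefore $f^*u_{ir}=c_{ir}u_{ir}$ with $c_{ir}\in\CC^*$ when $r=-i$ or $|r|>k$.

Let $i\ne h$ in $I$, and let $|j|>k$. The set $(I\setminus\{i,h\})\cup\{-h,j\}$ is admissible, so $f^*$ multiplies the minor $u_{i,-h}u_{hj}-u_{ij}u_{h,-h}$ by a scalar $c$:
\[
c_{hj}\,f^*(u_{i,-h})\,u_{hj}-c_{ij}c_{h,-h}\,u_{ij}u_{h,-h}=c\,(u_{i,-h}u_{hj}-u_{ij}u_{h,-h}).
\]
Setting the coordinate $u_{hj}$ equal to zero gives $c=c_{ij}c_{h,-h}$. It follows that $f^*u_{i,-h}=c_{i,-h}u_{i,-h}$, where
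\[
c_{i,-h}/c_{h,-h}=c_{ij}/c_{hj}.
\]
Since $u_{i,-h}\ne0$, the constant $c_{i,-h}$ does not depend on $j$.

Put $d_i=1/c_{in}$ for $i\in I$. The last identity shows that, for each $r\notin I$, the number $d_r=d_ic_{ir}$ does not depend on $i$. So $f$ agrees on $X_I$ with the map $v_r\mapsto d_rv_r$.
\end{proof}

\subsection{A Torelli theorem}

The next lemma is part of \cite[Theorem 2.7]{Ben}. The charts give a short proof.

\begin{lemma}\label{aut}
We have $\HHH^0(X,T_X)=\bigoplus_i\mathfrak{sl}(K_i)$.
\end{lemma}

\begin{proof}
By Lemmas \ref{diagonal} and \ref{pencil}, an automorphism which commutes with $T$ is given by a diagonal matrix preserving $\Omega$. This matrix fixes the $n\ge3$ degenerate points of $\PP(\Omega)$. So it acts on $\Omega$ by a scalar, and it lies in $\CC^*T$. Hence the $T$-invariant vector fields come from $T$, and $\HHH^0(X,T_X)$ has no trivial $G$-summand.

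Let $\bigotimes S^{a_i}K_i$ be an irreducible summand, numbered so that $a_1\ge a_2\ge\cdots$. As $-1\in G$ acts trivially on $X$, the sum $\sum a_i$ is even, so $a_1+a_2\ge2$. The vector of weight $-\sum a_i\epsilon_i$ is then a polynomial vector field on $X_I$ of degree at most $-2$ for the grading \eqref{grading}. Such a field is a constant combination of the $\partial/\partial u_{i,-i}$. Its weight forces it to be a multiple of $\partial/\partial u_{1,-1}$. The same applies to the lowest weight vector of $\mathfrak{sl}(K_1)$, so the summand is $\mathfrak{sl}(K_1)$.
\end{proof}

\begin{theorem}[Torelli]\label{Torelli}
Let $2\le k\le n-1$, and let $X,X'\subset\Gr(k,V)$ be defined by simple pencils $\Omega,\Omega'$. Every isomorphism $X\to X'$ is induced by a unique element of $\PGL(V)$, and this element carries $\Omega$ to $\Omega'$. In particular:
\begin{enumerate}
\item $X\cong X'$ if and only if the sets $\{z_i\}$ and $\{z'_i\}$ are projectively equivalent;
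\item there is an exact sequence
\[
1\to\SL(2)^n/\{\pm1\}\to\Aut(X)\to\Aut(\PP^1,\{z_1,\dots,z_n\})\to1 .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{aut}, an isomorphism $f$ induces an automorphism of $\mathfrak{sl}(2)^n$. Such an automorphism is a permutation of the factors composed with an inner one. After composing $f$ with a permutation of the $K_i$ (which reorders the $z_i'$) and with an element of $G$, we may therefore assume that $f$ is $G$-equivariant. Then $f$ is linear by Lemma \ref{diagonal}. Lemma \ref{pencil} gives uniqueness and the assertion on the pencils.

The induced map $\PP(\Omega)\to\PP(\Omega')$ matches the degenerate forms. Conversely, suppose that $z_i'=(az_i+b)/(cz_i+d)$ after renumbering. The diagonal substitution $x_i\mapsto(cz_i+d)x_i$, for $i>0$, turns $\omega_1'$ and $\omega_2'$ into $c\omega_2+d\omega_1$ and $a\omega_2+b\omega_1$. This proves (1) and the surjectivity in (2). Finally, a matrix which acts on $\Omega$ by a scalar preserves each $K_i$, and so it lies in $\CC^*G$.
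\end{proof}

Thus the isomorphism classes correspond bijectively to the points of $M_{0,n}/\mathfrak S_n$. In particular, the map from pencils to bisymplectic Grassmannians considered in \cite[\S2.1]{Ben} has degree one.

\subsection{Quasi-homogeneous examples}

\begin{proposition}\label{quasi}
For $2\le k\le n-1$, the group $\Aut(X)$ has an open orbit if and only if $k=n-1$ or $(k,n)=(3,5)$. The open $G$-orbit is:
\begin{itemize}
\item $\SL(2)^n/\SL(2)$, for the diagonal subgroup, if $k=n-1$ and $n$ is odd;
\item $\SL(2)^n/(\CC^*\ltimes\CC^2)$, if $k=n-1$ and $n$ is even;
\item $\SL(2)^5/\{\pm1\}$, if $(k,n)=(3,5)$.
\end{itemize}
\end{proposition}

\begin{proof}
By Theorem \ref{Torelli}, it is enough to consider $G$. We have
\[
\dim X-\dim G=(2k-3)(m-1)-3 .
\]
This is positive unless $m=1$, $k=2$ or $(k,m)=(3,2)$. If $k=2$, the $q_i$ span a space of invariant sections of $\cO(1)$ of dimension $n-2$, by Lemma \ref{pencil}. So there is no open orbit when $n\ge4$.

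Let $k=n-1$. Rescale the coordinates so that $\omega_1=\sum c_iq_i$ and $\omega_2=\sum c_iz_iq_i$, with $c_i^{-1}=\prod_{j\ne i}(z_i-z_j)$. Write $n-3=a+b$ with $0\le a-b\le1$, and put
\[
U=\{(f(z_i),g(z_i))_i\ :\ \deg f\le a,\ \deg g\le b\}.
\]
This space has dimension $n-1$. It lies in $X$, because $\sum c_ih(z_i)=0$ whenever $\deg h\le n-2$.

Suppose that an element of $G$ preserves $U$. Each of its four matrix entries is a function $\gamma$ on $\{z_i\}$ which sends polynomials of degree at most $d$ to polynomials of degree at most $d'$, where $d,d'\in\{a,b\}$. Thus $\gamma$ is a polynomial of degree at most $d'$. If $\deg\gamma>d'-d$, some $z^e\gamma$ with $e\le d$ would have degree exactly $d'+1<n$, which is impossible. So the stabilizer of $U$ is the group of automorphisms of determinant one of $\cO_{\PP^1}(a)\oplus\cO_{\PP^1}(b)$. This is the group in the statement. The orbit has dimension $3n-3=\dim X$.

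Finally let $(k,n)=(3,5)$. Write $U$ as the image of $(\phi_i):\CC^3\to\bigoplus K_i$, and put $\alpha_i=\phi_i^*q_i\in\wedge^2\CC^{3*}$. The equations of $X$ are $\sum\alpha_i=\sum z_i\alpha_i=0$. Consider the open subset where the $\alpha_i$ span $\wedge^2\CC^{3*}$. There they are the images of the basis vectors under an isomorphism
\[
\CC^5/\langle(1,\dots,1),(z_1,\dots,z_5)\rangle\cong\wedge^2\CC^{3*}.
\]
In particular they are nonzero. Such a quintuple is unique up to $\GL(3)$, and its stabilizer is $\pm1$. Every nonzero skew form on $\CC^3$ equals $\phi_i^*q_i$ for a surjection $\phi_i$, which is unique up to $\SL(K_i)$. So this open subset is nonempty, and it is one orbit with stabilizer $\pm1$.
\end{proof}

These varieties have Picard number one \cite{Ben}. Together with Theorem \ref{Torelli}, this gives:

\begin{corollary}
For every odd $n\ge3$, the affine homogeneous space $\SL(2)^n/\SL(2)$ has smooth equivariant Fano compactifications of Picard number one whose isomorphism classes are parametrized by $M_{0,n}/\mathfrak S_n$.
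\end{corollary}

\end{document}
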